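\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\SA}{S_{\mathcal A}}
\newcommand{\Ngl}{N_{\rm gl}}
\newcommand{\tm}{t_{\max}}
\DeclareMathOperator{\supp}{supp}

\title{Global stability and freezing of non-isothermal\\ detailed balanced reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we answer the question of global stability for non-isothermal detailed balanced networks, which Fang, van der Schaft and Gao left open after proving local asymptotic stability. We first show that every positive solution either converges exponentially to the equilibrium of its compatibility class or freezes, in the sense that its temperature tends to zero. Freezing is impossible when no species has an energy gap above its ground state, which covers all continuous classical Hamiltonians. It is also impossible when every species has a gap, and when the system is open with rate coefficients bounded at low temperature. In these cases the equilibrium is a global attractor for every network, and the same holds under complex balancing. Finally, we construct an isolated, mass-conserving detailed balanced network with both kinds of species, in which an open set of solutions freezes. Global stability is therefore false under the hypotheses of the local theorem alone.
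\end{abstract}

\section{Introduction}

Chemical reaction network (CRN) theory seeks to read the long-time behavior of a reacting mixture from the graph of its reactions. At constant temperature, Horn and Jackson \cite{HJ} proved that a complex balanced mass-action system has one positive equilibrium in each compatibility class, and that this equilibrium is locally asymptotically stable. The global attractor conjecture \cite{Horn} asserts that it attracts the whole positive class. After many partial results, such as \cite{And,CNP,GMS}, Craciun proposed a proof by toric differential inclusions, revised in 2026 \cite{Cra}. Recent preprints of OpenAI establish boundedness and persistence \cite{OAI}, and then permanence \cite{OAI2}, for all weakly reversible systems with constant rates. The conjecture follows from them; see also \cite{Lv} for a formalized proof in the detailed balanced case.

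Less is known when reactions heat or cool the mixture in which they run. Wang, Maschke and van der Schaft \cite{WMS} gave a port-Hamiltonian description of such systems and proved dissipativeness. Fang, van der Schaft and Gao \cite{FSG} built a model from partition functions and Eyring's law that includes mass fluxes and heat exchange. Their main theorem says that a non-isothermal detailed balanced network has a unique equilibrium in each positive compatibility class, and that it is locally asymptotically stable. They ask whether the stability is global \cite[Section 4.3]{FSG}. To our knowledge, this question has remained open.

The isothermal results do not answer it. They allow, at best, rate coefficients that vary between two positive constants, whereas Arrhenius factors degenerate at $T=0$. The entropy does not keep the temperature away from zero either, since it can stay finite there. One has to decide whether a network can use its own chemical free energy to cool itself to absolute zero.

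The current work shows that the answer depends on the energy spectra of the species. With no assumption beyond those of \cite{FSG}, a solution either converges exponentially or freezes (Theorem~\ref{thm:dichotomy}). A solution can freeze only if some species have an energy gap and others do not, and only if the latter become exponentially scarce in $1/T$ (Theorem~\ref{thm:necessary}). This gives global stability for all networks of classical species, and in several other cases (Theorem~\ref{thm:global}), with no restriction on the reaction graph or on the activation energies in the classical case. When the two kinds of species are mixed, freezing does occur (Theorem~\ref{thm:counter}).

We use several ideas from earlier work. The availability function and its dissipativeness are taken from \cite{WMS,FSG}, and the reduction of complex balancing to detailed balancing at a single state is due to Gorban \cite{Gor}. From \cite{OAI} we take the use of minima of affine functions whose slopes copy the sign pattern of $-\ln N$, the treatment of nearly equal concentrations as ties, and the trapping of solutions in the set where such a minimum is maximal. The lemma in \cite{OAI} concerns a bounded range of exponents. We need the whole orthant, and prove the corresponding statement by eliminating variables as in cylindrical decomposition \cite{Col}. The main new tool is a lower bound on the entropy produced when the temperature crosses an interval (Proposition~\ref{pro:crossing}). Its proof uses the weights familiar from power diagrams \cite{Aur}. None of our proofs relies on the preprints above.

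The paper is arranged as follows. Section~\ref{sec:model} recalls the model and its dissipativeness. Section~\ref{sec:global} presents the global stability results, Section~\ref{sec:counter} constructs the freezing network, and Section~\ref{sec:conclusion} concludes. Notation is collected in Appendix~\ref{app:notation}, and the longer proofs are in Appendix~\ref{app:proofs}.

\section{Non-isothermal CRNs}\label{sec:model}

In this section, we restate the model of \cite{FSG} in terms of the inverse temperature $b=1/T$. The volume and the gas constant are both equal to one.

\subsection{Energy spectra}

Each of the $n$ species has a Hamiltonian $H_i\ge0$. Its \emph{spectrum} $\rho_i$ is the image of the phase-space measure under $H_i$.

\begin{condition}\label{cond:Z}
Each partition function $Z_i(b)=\int e^{-bH}\rho_i(dH)$ is finite for $b>0$ and tends to infinity as $b\to0$.
\end{condition}

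This is assumed in \cite{FSG}, where finiteness comes from the linear growth of $H_i$. The mean and the variance of the energy are $u_i=-(\ln Z_i)'$ and $\sigma_i^2=(\ln Z_i)''>0$. The measure $\rho_i$ has infinite mass and is finite on bounded sets. Hence, as $b$ runs over $(0,\infty)$, $u_i(b)$ decreases from $+\infty$ to the ground energy $E_i=\min\supp\rho_i$. We put $\theta_i=u_i-E_i$.

A state consists of the internal energy $U$ and the amounts $N\in\R^n_{>0}$. It is \emph{positive} if the thermal energy $\Theta=U-E\cdot N$ is positive. Its inverse temperature is then the unique solution of $U=N\cdot u(b)$, so that $\Theta=N\cdot\theta(b)$.

\begin{definition}
The \emph{gap} of species $i$ is $\Delta_i=\inf(\supp\rho_i\setminus\{E_i\})-E_i$. The species is \emph{gapless} if $\Delta_i=0$ and \emph{gapped} otherwise. The total amount of the gapless species is denoted by $\Ngl$.
\end{definition}

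A continuous Hamiltonian on $\R^d$ is gapless, because its range is an interval. So is any Hamiltonian that is the sum of a classical translational energy and an independent internal energy. A discrete spectrum, such as that of a quantum oscillator, is gapped.

\begin{lemma}\label{lem:laplace}
As $b\to\infty$, we have $\ln Z_i=-E_ib+o(b)$ and $\ln\theta_i=-\Delta_ib+o(b)$. For a gapless species, also $\sigma_i^2\ge e^{-o(b)}$.
\end{lemma}

\begin{proof}
The Laplace transform of a measure whose support has minimum $a$ is $e^{-ab+o(b)}$. Apply this to $Z_i$, to $Z_i\theta_i=\int(H-E_i)e^{-bH}\rho_i(dH)$, and to
\[
Z_i^2\sigma_i^2=\tfrac12\iint(H-H')^2e^{-b(H+H')}\rho_i(dH)\rho_i(dH').
\]
In the last case $a=2E_i$, since a gapless spectrum has distinct points arbitrarily close to $E_i$.
\end{proof}

\subsection{Dynamic model}

The chemical reactions $y_j\to y_j'$ have rates $v_j=k_j(T)N^{y_j}$, where the coefficients $k_j$ are positive and locally Lipschitz on $(0,\infty)$. Fix a positive reference state $(U^*,N^*)$, whose temperature $T^*=1/b^*$ is that of the environment, if there is one. A star marks values at this state. With $\nu_i=N_i/N_i^*$, the dynamics is
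\begin{equation}\label{eq:ode}
\begin{aligned}
\dot U&=h(T^*-T)+\sum_iq_i\big(u_i^*-\nu_iu_i(b)\big),\\
\dot N&=\sum_jv_j(y_j'-y_j)+\sum_iq_i(1-\nu_i)\delta_i .
\end{aligned}
\end{equation}
Here $h\ge0$ describes heat exchange and $q_i\ge0$ describes the inflow and outflow of species $i$. The system is \emph{isolated} if all these constants vanish, and \emph{open} otherwise. Define
\[
\zeta_i(\beta)=\ln\frac{N_i^*Z_i(\beta)}{Z_i(b^*)},\qquad \eta=\zeta(b)-\ln N,\qquad \kappa_j(b)=k_j(T)e^{y_j\cdot\zeta(b)} ,
\]
so that $v_j=\kappa_je^{-y_j\cdot\eta}$.

\begin{condition}\label{cond:bal}
For every complex $y$ and every $b>0$, $\ \sum_{j:\,y_j=y}\kappa_j(b)=\sum_{j:\,y_j'=y}\kappa_j(b)$.
\end{condition}

This is complex balancing at every temperature, and it contains the detailed balanced networks of \cite{FSG}. There the coefficients follow Eyring's law
\begin{equation}\label{eq:eyring}
k_j(T)=\tilde k_j\,T\,e^{-g_j^{\rm AS}(T)/T}\,Z(b)^{-y_j},
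\end{equation}
a reaction and its reverse share the free energy $g_j^{\rm AS}$ of the activated state, and $(U^*,N^*)$ is a detailed balanced equilibrium. The ratio of the two functions $\kappa_j$ of a reversible pair is then constant, and it equals one at $b^*$. The framework of \cite{FSG} also admits systems held at a fixed temperature. These are the subject of the isothermal works cited above, and we leave them aside.

The stoichiometric-like subspace $\mathcal S$ is spanned by the vectors $(0,y_j'-y_j)$ and, for an open system, also by $(1,0)$ and the vectors $(0,\delta_i)$ with $q_i>0$. A \emph{class} is a nonempty set consisting of all positive states in a translate of $\mathcal S$. A \emph{solution} is a solution of \eqref{eq:ode} in the set of positive states, on its maximal interval $[0,\tm)$. It remains in its class. Conditions~\ref{cond:Z} and~\ref{cond:bal} are assumed throughout.

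\subsection{Dissipativeness}

Up to a term linear in $N$, the entropy is
\begin{equation}\label{eq:Sigma}
\Sigma(U,N)=\min_{\beta>0}\{\beta U+\omega_\beta(N)\},\qquad \omega_\beta(N)=\sum_iN_i\big(\zeta_i(\beta)+1-\ln N_i\big).
\end{equation}
The minimum is attained at $\beta=b$, and $\nabla\Sigma=(b,\eta)$. The availability function of \cite{FSG} is $\SA=b^*U-\Sigma+|N^*|\ge0$. Its Hessian is the positive definite form
\[
\frac{(dU-u\cdot dN)^2}{\sum_iN_i\sigma_i^2}+\sum_i\frac{dN_i^2}{N_i}.
\]
Let $\mathcal V$ be the set of differences of complexes, let $\phi(w)=e^{-w}-1+w$, and put
\[
d_i(\beta,\beta')=\ln Z_i(\beta)-\ln Z_i(\beta')+u_i(\beta')(\beta-\beta')\ge0 .
\]

\begin{proposition}\label{pro:diss}
At every positive state,
\begin{equation}\label{eq:J}
\sum_jv_j(y_j'-y_j)=\sum_{\gamma\in\mathcal V}J_\gamma\gamma,\qquad\text{where } J_\gamma\ge0,\text{ and } J_\gamma=0\text{ unless }\gamma\cdot\eta\ge0 .
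\end{equation}
The dissipation $\D=-\dot S_{\mathcal A}$ is the sum of the two nonnegative quantities
\begin{align*}
\D_{\rm CR}&=\sum_\gamma J_\gamma\,\gamma\cdot\eta=\sum_jv_j\,\phi\big((y_j'-y_j)\cdot\eta\big),\\
\D_{\rm ex}&=h\frac{(b-b^*)^2}{bb^*}+\sum_iq_i\big[(\nu_i-1)\ln\nu_i+d_i(b,b^*)+\nu_id_i(b^*,b)\big].
\end{align*}
Along a solution, $U$ and $N$ are bounded and $\int_0^{\tm}\D\,dt\le\SA(U(0),N(0))$.
\end{proposition}

\begin{proof}
List the complexes as $y^1,y^2,\dots$ with $y^k\cdot\eta$ nondecreasing, and expand each reaction vector in the differences $y^{k+1}-y^k$. The coefficient of $y^{k+1}-y^k$ is the total rate out of $\{y^1,\dots,y^k\}$ minus the total rate into this set. By Condition~\ref{cond:bal}, the two sums have the same total weight $\kappa_j$, and the factors $e^{-y_j\cdot\eta}$ in the first are at least those in the second. This gives \eqref{eq:J}.

The formulas for $\D=(b-b^*)\dot U+\eta\cdot\dot N$ follow by substitution, using the identity $\sum_j\kappa_j(e^{-y_j'\cdot\eta}-e^{-y_j\cdot\eta})=0$ given by Condition~\ref{cond:bal}. Finally, \eqref{eq:Sigma} gives $\SA\ge b^*U/2-\omega_{b^*/2}(N)$, so the sublevel sets of $\SA$ are bounded.
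\end{proof}

\section{Global stability of balanced networks}\label{sec:global}

\subsection{The proof scheme and three estimates}

We first exclude the loss of all matter and the growth of the temperature to infinity. No conservation law is needed.

\begin{proposition}\label{pro:hot}
Along every solution, $\inf|N|>0$ and $\sup T<\infty$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:hot}.
\end{proof}

For the remaining boundaries we use monotone functions other than the entropy. For $\gamma\in\mathcal V$, let $\ell_\gamma(r_0,r)=\gamma\cdot r-r_0\,E\cdot\gamma$. By \eqref{eq:ode} and \eqref{eq:J},
\begin{equation}\label{eq:key}
r_0\dot\Theta+r\cdot\dot N=\sum_\gamma J_\gamma\ell_\gamma(r_0,r)+\sum_iq_ir_i(1-\nu_i)+r_0\Big[h(T^*-T)+\sum_iq_i(\theta_i^*-\nu_i\theta_i)\Big].
\end{equation}
Along a solution, the bracket is nonnegative whenever $b$ is large enough. The two sums are nonnegative if $\ell_\gamma(r_0,r)$ and $r_i$ vanish or have the signs of $\gamma\cdot\eta$ and $-\ln\nu_i$, respectively. The next proposition supplies concave functions with such slopes.

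\begin{proposition}\label{pro:concave}
Let $\mathcal L$ be a finite set of linear forms in $(r_0,r_1,\dots,r_n)$ that contains the coordinates $r_1,\dots,r_n$. There is $K\ge1$ such that, for every $s\ge K$ and every $r_0\in\{0\}\cup[Ks,\infty)$, some concave function $V:\R^n_{>0}\to\R$ has the following properties.
\begin{enumerate}
\item At each $x$, $V$ has a supergradient $r$ such that, for every $\ell\in\mathcal L$ and every $z\in\R^{1+n}$ with $\|z-(r_0,-\ln x)\|\le s$, either $\ell(r_0,r)=0$ or $\ell(r_0,r)\,\ell(z)>0$.
\item If $\max_ix_i\le e^s$, then $0\le V(x)\le e^{-s/2}$.
\item If $r_0=0$, then $V$ attains its maximum at every $x$ with $\|\ln x\|\le s$, and at no $x$ with $\|\ln x\|>Ks$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendices~\ref{app:labels} and~\ref{app:concave}.
\end{proof}

With $r_0=0$, this gives persistence as long as the temperature stays in a compact range. With $r_0=B$ large, it shows that $\Theta$ can fall by at most $e^{-cB}$ while $b$ stays near $B$. However, $V$ must be replaced whenever $b$ moves on, and each replacement may cost $e^{-cB}$ again. We therefore have to count the replacements.

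A \emph{crossing} of $[B,B+1]$ is a time interval at whose ends $b$ takes the values $B$ and $B+1$, in either order, and inside which $B<b<B+1$. Given a solution, define
\[
m_B=\min\Big\{1,\ \inf\Big\{\sum_iN_i(t)\sigma_i^2(\beta)\ :\ b(t)\in[B,B+1],\ \beta\in[B-1,B+2]\Big\}\Big\}.
\]
This number is positive for $B>1$ by Proposition~\ref{pro:hot}.

\begin{proposition}\label{pro:crossing}
For every solution there is $c>0$ such that, for all $B\ge b^*+2$, the integral of $\D$ over each crossing of $[B,B+1]$ is at least $c\,m_B^{1+2^{n+2}}$. In particular, there are at most $Cm_B^{-1-2^{n+2}}$ such crossings.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:crossing}.
\end{proof}

What matters is that the bound is polynomial in $m_B$ and does not involve the smallest amount $N_i$.

\subsection{Global stability}

\begin{definition}
A solution \emph{freezes} if $T(t)\to0$ as $t\to\tm$.
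\end{definition}

\begin{theorem}\label{thm:dichotomy}
Under Conditions~\ref{cond:Z} and~\ref{cond:bal}, every solution satisfies exactly one of the following.
\begin{enumerate}
\item It exists for all $t\ge0$ and converges exponentially to an equilibrium, which is the only equilibrium of its class and is Lyapunov stable in that class.
\item It freezes.
\end{enumerate}
\end{theorem}

\begin{proof}
If $b$ is unbounded, then $b\to\infty$, since each interval in Proposition~\ref{pro:crossing} is crossed finitely often. Otherwise $b$ stays in a compact subset of $(0,\infty)$ by Proposition~\ref{pro:hot}, and we prove the first alternative.

Apply Proposition~\ref{pro:concave} to the forms $\ell_\gamma$ and the coordinates, with $r_0=0$ and with $s$ larger than $K$, $\|\ln N(0)\|$, $\|\ln N^*\|$ and $\sup_t\|\zeta(b(t))\|$. Property 1, used with $z=(0,\eta)$ and $z=(0,-\ln\nu)$, makes both sums in \eqref{eq:key} nonnegative. Hence $V(N(t))$ is nondecreasing. It starts at its maximum, so $\|\ln N(t)\|\le Ks$ by property 3. Thus the solution stays in a compact convex subset $\mathcal K$ of its class, and $\tm=\infty$.

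Let $\Pi$ be the orthogonal projection onto $\mathcal S$. On $\mathcal K$ we have $\D_{\rm CR}\ge c\sum_j((y_j'-y_j)\cdot\eta)^2$. For an open system we also have $\D_{\rm ex}\ge c(b-b^*)^2+c\sum_{q_i>0}\eta_i^2$, because $|\eta_i+\ln\nu_i|\le C|b-b^*|$. Since $\nabla\SA=-(b-b^*,\eta)$, it follows that $\D\ge c\|\Pi\nabla\SA\|^2$ on $\mathcal K$.

As $\D$ is integrable, $\Pi\nabla\SA$ vanishes at a point $(\bar U,\bar N)\in\mathcal K$. This point is the unique minimizer of $\SA$ on the class, so it is a Lyapunov stable equilibrium. At any equilibrium $\D=0$, which forces $\Pi\nabla\SA=0$, so there is no other. Strong convexity on $\mathcal K$ gives
\[
\D\ge c\big(\SA-\SA(\bar U,\bar N)\big)\ge c'\|(U,N)-(\bar U,\bar N)\|^2,
\]
and Gr\"onwall's inequality gives exponential convergence.
\end{proof}

Next we describe what a freezing solution must look like. We use the convention $\ln0=-\infty$.

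\begin{theorem}\label{thm:necessary}
Under Conditions~\ref{cond:Z} and~\ref{cond:bal}, if a solution freezes, then all of the following hold.
\begin{enumerate}
\item $\liminf_{t\to\tm}T\ln\Ngl<0$.
\item The network has both a gapless and a gapped species.
\item The system is isolated, or some $k_j(T)$ is unbounded as $T\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:necessary}.
\end{proof}

Combining the two theorems gives the main positive result.

\begin{theorem}\label{thm:global}
Assume Conditions~\ref{cond:Z} and~\ref{cond:bal}, which hold in particular for the detailed balanced networks of \cite{FSG}. Fix a class, and suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] every species is gapless;
\item[(b)] every species is gapped;
\item[(c)] $\Ngl$ has a positive lower bound on the class, for instance because some gapless species is inert;
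\item[(d)] the system is open, and every $k_j(T)$ is bounded as $T\to0$.
\end{enumerate}
Then the class contains exactly one equilibrium, and it is globally asymptotically stable in the class. Every solution in the class exists for all $t\ge0$ and converges to it exponentially.
\end{theorem}

\begin{proof}
Each hypothesis contradicts a conclusion of Theorem~\ref{thm:necessary}. So no solution in the class freezes, and Theorem~\ref{thm:dichotomy} applies.
\end{proof}

\section{A detailed balanced network that freezes}\label{sec:counter}

In this section, we show that the hypotheses (a)--(d) cannot simply be removed.

\subsection{The network}

There are eight species $X_1,X_2,X_3,A,P,Q,F,W$, and we use the same letters for their amounts. The ground energy is $4$ for $X_1,X_2,X_3,A$, it is $2$ for $Q$, and it is $1$ for $P,F,W$. Each phase space is $\R$ with Lebesgue measure, and the Hamiltonians are
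\[
H_A(\omega)=4+2|\omega|,\qquad H_i(\omega)=E_i+5\lfloor2|\omega|\rfloor\quad(i\ne A).
\]
They satisfy $H_i\ge|\omega|$, and they give
\[
Z_A=e^{-4b}/b,\qquad Z_i=e^{-E_ib}/(1-e^{-5b})\quad(i\ne A).
\]
Thus $A$ has the spectrum of a classical harmonic oscillator, and the other species have that of a quantum one.

We need a chemical oscillator, which we obtain from a polynomial vector field in the manner of \cite{HT}. On the plane $x_1+x_2+x_3=1$, use the complex coordinate $w=(x_1-\frac14)+\mathrm i(x_2-\frac14)$ and consider
\begin{equation}\label{eq:osc}
\dot w=x_1x_2x_3\,\big(\mathrm i+0.245^2-|w|^2\big)\,w .
\end{equation}
Write this as $\dot x=f(x)$, where the $f_i$ are homogeneous of degree six, are divisible by $x_1x_2x_3$, and have sum zero. For each monomial $c\,x^y$ of $f_i$ with $i\in\{1,2\}$, put $y'=y+\operatorname{sgn}(c)(\delta_i-\delta_3)$. We regard $y$ and $y'$ as complexes in $X_1,X_2,X_3$. The network is the following, with one pair (R4) for each such monomial and with a large constant $\Lambda$.
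\[
\begin{array}{llll}
 & \text{reaction} & \text{forward coefficient} & \text{backward coefficient}\\[2pt]
\text{(R1)} & P+5X_3\rightleftharpoons6X_3 & Te^{-6/T} & Te^{-3/T}\\
\text{(R2)} & 7X_3\rightleftharpoons Q+6X_3 & Te^{-1/T} & Te^{-3/T}\\
\text{(R3)} & X_1+5X_3\rightleftharpoons A+5X_3 & \Lambda T^2e^{-2/T}(1-e^{-5/T}) & \Lambda Te^{-2/T}\\
\text{(R4)} & F+y\rightleftharpoons W+y' & |c|\,Te^{-2/T} & |c|\,Te^{-2/T}
\end{array}
\]

Every reaction conserves $|N|$. In each pair, $k_jZ^{y_j}$ is the same function for both directions. Writing it as $Te^{-g^{\rm AS}/T}$ gives \eqref{eq:eyring} with $\tilde k_j=1$ and a common activated state. Moreover, $N^*=Z(b^*)$ is a detailed balanced equilibrium for any $b^*$. So the isolated system meets all the hypotheses of the main theorem of \cite{FSG}, and each of its classes contains a locally asymptotically stable equilibrium.

\subsection{Freezing}

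The network works as a refrigerator. The reactions (R4) burn the fuel $F$ and make the proportions of the $X_i$ oscillate. Through (R3), the amount of $A$ oscillates too. Since $A$ carries nearly all the heat capacity, so does the temperature. In the warm phase, (R1) produces $X_3$ and absorbs three units of heat per molecule. In the cold phase, (R2) removes $X_3$ and returns two units per molecule. Each cycle therefore lowers $X=X_1+X_2+X_3$, and a smaller $X$ makes both phases colder. The fuel used in one cycle is of order $X$, and its total is finite.

\begin{theorem}\label{thm:counter}
If $\Lambda$ is large enough, the isolated system {\rm(R1)--(R4)} has a nonempty open set of positive initial states whose solutions exist for all $t\ge0$ and freeze. Along them,
\[
-4\le\liminf_{t\to\infty}T\ln\Ngl\le\limsup_{t\to\infty}T\ln\Ngl\le-1 .
\]
In particular, the equilibrium of a non-isothermal detailed balanced network need not be globally asymptotically stable in its class.
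\end{theorem}

\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\begin{remark}\label{rem:finite}
The example shows that the exponential scale in Theorem~\ref{thm:necessary}(1) is the right one, and that openness is needed in Theorem~\ref{thm:global}(d). Boundedness of the coefficients is needed there too. If all coefficients are multiplied by $e^{30/T}$ and heat exchange with $h>0$ is added, the same initial states reach $T=0$ in finite time. This is also proved in Appendix~\ref{app:counter}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have determined the possible long-time behaviors of non-isothermal detailed balanced and complex balanced networks:
\begin{enumerate}
\item every solution converges exponentially to equilibrium or freezes (Theorem~\ref{thm:dichotomy});
\item the equilibrium is a global attractor when the species are all gapless or all gapped, in the presence of a gapless inert species, and in open systems with coefficients bounded at low temperature (Theorem~\ref{thm:global});
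\item a single gapless species among gapped ones can destroy global stability (Theorem~\ref{thm:counter}).
\end{enumerate}
We do not decide which individual networks with mixed spectra freeze. Our example relies on an internal oscillator, and it would be interesting to know which reaction graphs rule this mechanism out.

\appendix

\section{Notation}\label{app:notation}

We write $|N|=\sum_iN_i$, $\|\cdot\|$ for the maximum norm, $\delta_i$ for the $i$th unit vector, and $x^y=\prod_ix_i^{y_i}$. Logarithms of vectors are taken componentwise. The positive constants $c$ and $C$ may change from line to line. Outside Appendix~\ref{app:counter}, they may depend on the system and the solution, but not on $t$ or $B$.

A \emph{supergradient} of a concave function $V$ at $x$ is a vector $r$ with $V(x')\le V(x)+r\cdot(x'-x)$ for all $x'$. If $x(t)$ is a $C^1$ curve in the open domain of $V$, then $V(x(t))$ is locally Lipschitz. Wherever its derivative exists, it equals $r\cdot\dot x$ for every supergradient $r$, because an affine function touches $V$ from above. We use this without comment.

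\section{Proofs of the main results}\label{app:proofs}

\subsection{The proof of Proposition \ref{pro:hot}}\label{app:hot}

Since $U$ is bounded and $u_i(b)\to\infty$ as $b\to0$, it suffices to bound $|N|$ from below. Note that $\omega_\beta(N)\to0$ as $N\to0$ for each fixed $\beta$.

The function $\Sigma-b^*U$ is nondecreasing and at most $\omega_{b^*}(N)$. If it is ever positive, we are done. So assume $\Sigma\le b^*U$ at all times. Now
\[
b^*U-\Sigma=\sum_iN_i\big[(b^*-b)u_i(b)-\zeta_i(b)-1+\ln N_i\big],
\]
and this is negative if $b$ lies in a given compact subset of $(0,\infty)$ and $|N|$ is small enough. Hence:
\begin{equation}\label{eq:star}
|N|\text{ is bounded below over the times at which $b$ lies in a given compact set.}
\end{equation}

\emph{The times with $b\ge b^*$.} Here $\dot U\ge\sum_iq_i(u_i^*-U/N_i^*)$, so $\dot U\ge0$ when $U\le\min_iN_i^*u_i^*$. Each maximal interval of such times begins at $t=0$ or with $b=b^*$, where $U$ is bounded below by \eqref{eq:star}. So $U$ is bounded below at all these times, and so is $|N|\ge U/\max_iu_i^*$.

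\emph{The times with $b<b^*$.} Choose $\epsilon<|N(0)|$ so small that, along the solution, $|N|\le\epsilon$ implies $b<b^*$, $\nu_i\le1/2$ and $-\ln\nu_i\ge2b^*u_i^*$ for all $i$. We may assume that $|N|\le\epsilon$ occurs. At such times $\eta_i\ge-\ln\nu_i>0$, and therefore
\[
\Sigma=bU+\sum_iN_i(\eta_i+1)\ge bU+|N| .
\]
Write $\dot U=I_+-I_-$ with $I_+=\sum_iq_iu_i^*$ and $I_-\ge0$. Since $\eta\cdot\dot N\ge\sum_iq_i\eta_i(1-\nu_i)\ge b^*I_+$, we have $\dot\Sigma\ge b^*I_+-bI_-$. Thus
\begin{equation}\label{eq:hotmono}
\dot\Sigma-\beta\dot U\ge0\qquad\text{for all }\beta\in[b,b^*].
\end{equation}
Taking $\beta=\Sigma/U$ shows that $\Sigma/U$ is nondecreasing while $|N|\le\epsilon$. When $|N|=\epsilon$, it is at least $2\beta_0:=\epsilon/\sup U$. So $b^*\ge\Sigma/U\ge2\beta_0$ whenever $|N|\le\epsilon$.

By \eqref{eq:star}, there is $\epsilon'\in(0,\epsilon]$ such that $|N|\le\epsilon'$ implies $b\le\beta_0$. While $|N|\le\epsilon'$, the function $\Sigma-\beta_0U$ is nondecreasing by \eqref{eq:hotmono}. When $|N|=\epsilon'$, it is at least $\Sigma/2\ge\epsilon'/2$. Hence $\omega_{\beta_0}(N)\ge\epsilon'/2$ whenever $|N|\le\epsilon'$, which bounds $|N|$ from below. \qed

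\subsection{A family of slopes}\label{app:labels}

Propositions~\ref{pro:concave} and~\ref{pro:crossing} rest on one construction. Let $\mathcal L$ be a finite set of linear forms in $\xi=(\xi_0,\dots,\xi_n)$. For $k=n,n-1,\dots,1$ we define a finite set $\mathcal F_k$ of linear functions of $(\xi_0,\dots,\xi_{k-1})$. Take the forms in $\mathcal L$, and the differences of two members of the same $\mathcal F_l$ with $l>k$. Keep those whose last variable is $\xi_k$, set each equal to zero, and solve for $\xi_k$. The resulting functions make up $\mathcal F_k$. Put $\mathcal F_0=\{0\}$, and call $\xi_k-f$ with $f\in\mathcal F_k$ a \emph{basic form of level $k$}.

Every nonzero form in $\mathcal L$ is a multiple of a basic form. Every nonzero difference within $\mathcal F_k$ is a multiple of a basic form of level below $k$. Let $c_0\in(0,1]$ be a lower bound for the absolute values of all these multipliers.

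Put $\lambda=2^{n+1}$ and $\lambda_k=2^{n+1-k}-1$, so that $\lambda_{k-1}=2\lambda_k+1$ and $\lambda_n=1$. Fix
\[
M\ge1/c_0,\qquad s>0,\qquad \xi_0\in\{0\}\cup[M^\lambda s,\infty),\qquad a_0=s .
\]
A \emph{label} $\xi$, with \emph{radii} $a_1,\dots,a_n$, is built one coordinate at a time. Given $\xi_0,\dots,\xi_{k-1}$, call the values of the functions in $\mathcal F_k$ \emph{special}. The coordinate $\xi_k$ must be of one of two kinds:
\begin{itemize}
\item \emph{pinned}: $\xi_k$ is special, and then $a_k=M^{\lambda_k}a_{k-1}$;
\item \emph{free}: $\xi_k$ is at distance at least $M^{\lambda_k}a_{k-1}$ from every special value, and then $a_k=a_{k-1}$.
\end{itemize}
Thus $s\le a_1\le\dots\le a_n\le\bar a:=M^\lambda s$. The labels with a given pattern of pinned and free coordinates form a closed set, on which the radii are constant.

Given a target $p\in\R$, one can always take either $\xi_k=p$ free, or $\xi_k$ pinned with $|\xi_k-p|<a_k$. We call this the \emph{greedy choice} for $p$.

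\begin{lemma}\label{lem:gap}
At every label, each basic form is zero or has absolute value at least $Ma_n$. Each form in $\mathcal L$ is therefore zero or has absolute value at least $c_0Ma_n$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that the nonzero basic forms of level at most $k$ have absolute value at least $M^{\lambda_k}a_k$. For $k=0$ this holds by the choice of $\xi_0$. For $k\ge1$ we have
\[
M^{\lambda_k}a_k\le M^{2\lambda_k}a_{k-1}\le c_0M^{\lambda_{k-1}}a_{k-1},
\]
which settles the levels below $k$. If $\xi_k$ is free, level $k$ holds by definition. If $\xi_k$ is pinned, each $\xi_k-f$ is a difference of two members of $\mathcal F_k$. It is then zero or at least $c_0M^{\lambda_{k-1}}a_{k-1}$ in absolute value.
\end{proof}

\subsection{The proof of Proposition \ref{pro:concave}}\label{app:concave}

Enlarge $\mathcal L$ so that it contains $\xi_k-\xi_{k-1}$ for $2\le k\le n$ and is invariant under permutations of $\xi_1,\dots,\xi_n$. Fix $M\ge\max\{5,1/c_0\}$ with $c_0M>3\max_{\ell\in\mathcal L}\|\ell\|_1$, and use the labels with $\xi_0=r_0$. We take $K\ge2M^\lambda$ so large that the inequalities below that need a large $s$ hold for $s\ge K$.

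Let $\mathcal T$ be the set of labels with $\xi_1\le\dots\le\xi_n$. If $p_1\le\dots\le p_n$ and a label satisfies $|\xi_k-p_k|\le2a_k$ for all $k$, then it lies in $\mathcal T$. Indeed, $\xi_k-\xi_{k-1}\ge-4a_n$, and Lemma~\ref{lem:gap} excludes a negative value. Greedy choices thus show that $\mathcal T$ is nonempty. Define
\[
V(x)=\min_{\pi}\ \min_{\xi\in\mathcal T}\ \sum_{k=1}^n\big(\xi_kx_{\pi(k)}+e^{-\xi_k-a_k}\big),
\]
where $\pi$ runs over the permutations. The minimum is attained, since each term tends to infinity with $|\xi_k|$, and $V$ is concave. By the rearrangement inequality, a permutation that sorts $x$ in decreasing order is optimal for every $\xi$. By symmetry we may thus assume $x_1\ge\dots\ge x_n$ and $\pi=\mathrm{id}$. Let $p_k=-\ln x_k$, and let $\Psi(\xi)$ be the sum being minimized.

\emph{Claim: every minimizer satisfies $|\xi_l-p_l|\le2a_l$ for all $l$.} We use induction on $l$. Let $\xi'$, with radii $a_k'$, agree with $\xi$ below $l$ and make the greedy choice for $p_k$ at each $k\ge l$. Then $\xi'\in\mathcal T$, so $\Psi(\xi)\le\Psi(\xi')$.

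Write $\Psi(\xi)=\sum_kx_k(p_k+\psi_k)$, where $\psi_k=\xi_k-p_k+e^{p_k-\xi_k-a_k}\ge-\bar a$. For $k\ge l$, the corresponding quantity for $\xi'$ is at most $\bar a+1$, and $x_k\le x_l$. Hence $\psi_l\le2n(\bar a+1)$. With $v=p_l-\xi_l-a_l$, this gives $e^v-v\le(2n+1)(M^\lambda s+1)$. For large $s$ it forces $v\le s$, so $p_l-\xi_l\le2a_l$.

Now suppose that $\xi_l>p_l+2a_l$. Then $\xi_l-\xi_l'\ge s$, as we check in three cases.
\begin{itemize}
\item If $\xi_l'$ is free, then $\xi_l'=p_l$.
\item If both are pinned, then $a_l'=a_l$ and $\xi_l'<p_l+a_l$.
\item If only $\xi_l'$ is pinned, then $|\xi_l-\xi_l'|\ge a_l'>|\xi_l'-p_l|$. Together with $\xi_l>p_l$, this gives $\xi_l\ge\xi_l'+a_l'$.
\end{itemize}
Consider $k\ge l$. If $\xi_k'=\xi_l'$, then $\xi_k-\xi_k'\ge\xi_l-\xi_l'\ge s$. Otherwise $\xi_k'-\xi_l'\ge Ma_n'$ by Lemma~\ref{lem:gap}, so $d:=p_k-p_l\ge(M-2)a_n'\ge s$. In that case, since $\xi_k\ge\xi_l>p_l$,
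\[
(\xi_k-\xi_k')x_k\ge-(d+\bar a)e^{-d}x_l\ge-x_l
\]
for large $s$. Also $e^{-\xi_k'-a_k'}\le x_k\le x_l$ for all $k\ge l$. Altogether, $\Psi(\xi)-\Psi(\xi')\ge(s-2n)x_l>0$. This contradiction proves the claim.

The vector $r=(\xi_1,\dots,\xi_n)$ of a minimizer is a supergradient at $x$. For $z$ as in property 1, the claim gives $\|z-\xi\|\le3a_n$. Property 1 then follows from Lemma~\ref{lem:gap} and the choice of $M$.

If $\max_ix_i\le e^s$, property 1 for the coordinate forms gives $\xi_k\ge0$. If $\xi_k>0$, then $\xi_k\ge5a_n$, so $p_k\ge\max\{s,\xi_k/2\}$ and $\xi_kx_k\le2p_ke^{-p_k}\le2se^{-s}$. Thus $0\le V(x)\le n(2s+1)e^{-s}\le e^{-s/2}$, which is property 2.

If $r_0=0$, then $\xi=0$ is a label, so $V$ is at most the constant $\Psi(0)$. If $\|\ln x\|\le s$, property 1 for the coordinate forms forces the minimizer to be $0$, so $V(x)=\Psi(0)$. Conversely, if $V(x)=\Psi(0)$, then $0$ is a minimizer, and the claim gives $\|\ln x\|\le2\bar a\le Ks$. This is property 3. \qed

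\subsection{The proof of Proposition \ref{pro:crossing}}\label{app:crossing}

We construct an approximation of $b$ that is not changed by the terms of \eqref{eq:J} with small $\gamma\cdot\eta$. Put $m=m_B$ and $I=[B-1,B+2]$. Use the labels of Appendix~\ref{app:labels} for the forms $\sum_k\gamma_{\pi(k)}\xi_k$, where $\gamma\in\mathcal V$ and $\pi$ is a permutation, with $\xi_0=0$ and
\[
M=M_1m^{-1/2},\qquad s=\frac{M^{-2\lambda}}{2n^2},\qquad \alpha=2n\bar a^2,\qquad \mu_k=a_k^2+(n-k)\alpha .
\]
Here $M_1$ is a large constant independent of $B$, and the constants $C$ in Steps 1 and 2 do not depend on it. Note that $\bar a=M^{-\lambda}/(2n^2)$ is small and that $\mu_k\le n\alpha=s$. Define the concave function
\[
\widehat\Sigma(U,N)=\min_{\beta\in I,\ \pi,\ \xi}\Big\{\beta U+\sum_{k=1}^n\Big(\xi_kN_{\pi(k)}+e^{\zeta_{\pi(k)}(\beta)-\xi_k-\mu_k}\Big)\Big\},
\]
where $\xi$ now runs over all labels. A minimizer gives the supergradient $(\beta,r)$ with $r_{\pi(k)}=\xi_k$.

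\emph{Step 1: the slopes are close to $(b,\eta)$.} Let $N=N(t)$ at a time when $b(t)\in[B,B+1]$. In this step, $U$ is any energy for which $(U,N)$ has inverse temperature $b\in I$. We show that every minimizer satisfies
\begin{equation}\label{eq:close}
|\beta-b|+\|r-\eta\|\le Ca_nm^{-1/2}.
\end{equation}
With $w_k=\xi_k+\mu_k-\zeta_{\pi(k)}(\beta)+\ln N_{\pi(k)}$, the expression being minimized equals
\[
\Phi(\beta)+\sum_kN_{\pi(k)}\big(\phi(w_k)-\mu_k\big),\qquad \Phi(\beta)=\beta U+\omega_\beta(N).
\]
The greedy choice for the target $\zeta_{\pi(k)}(\beta)-\ln N_{\pi(k)}-(n-k)\alpha$ gives $|w_k|\le a_k+a_k^2$. Since $\bar a\le1/10$, it gives $\phi(w_k)\le a_k^2$, that is, $\phi(w_k)-\mu_k\le-(n-k)\alpha$.

Take a minimizer and fix $l$. Form a competitor that keeps $\beta$ and the first $l-1$ pairs $(\pi(k),\xi_k)$, lists the remaining species by decreasing amount in an order $\pi'$, and makes greedy choices for them. Comparing the two gives
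\begin{equation}\label{eq:compare}
N_{\pi(l)}\phi(w_l)+\alpha\sum_{k\ge l}(n-k)\big(N_{\pi'(k)}-N_{\pi(k)}\big)\le na_n^2N_{\pi'(l)} .
\end{equation}
The sum on the left equals $\sum_{j=l}^{n-1}\sum_{k=l}^{j}(N_{\pi'(k)}-N_{\pi(k)})$, and each inner sum is nonnegative. So it is at least $N_{\pi'(l)}-N_{\pi(l)}$. Since $\alpha\ge2na_n^2$, \eqref{eq:compare} gives first $N_{\pi(l)}\ge N_{\pi'(l)}/2$ and then $\phi(w_l)\le2na_n^2$. Hence $|w_l|\le Ca_n$.

Next use a competitor with $b$ in place of $\beta$, with all species sorted and all choices greedy. This gives $\Phi(\beta)-\Phi(b)\le a_n^2|N|$. As $\Phi'(b)=0$ and $\Phi''=\sum_iN_i\sigma_i^2\ge m$ on $I$, we get $|\beta-b|\le Ca_nm^{-1/2}$. Finally, for $i=\pi(k)$,
\[
r_i-\eta_i=w_k-\mu_k+\zeta_i(\beta)-\zeta_i(b),
\]
and $|\zeta_i'|=u_i\le u_i^*$ on $I$. This proves \eqref{eq:close}.

\emph{Step 2: an approximate temperature.} Let $(U,N)$ be a state of the solution during a crossing, and define
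\[
\tilde b=\frac{\widehat\Sigma(U+ms,N)-\widehat\Sigma(U,N)}{ms}.
\]
The function $N\cdot u(\cdot)$ has slope at most $-m$ on $I$. So the inverse temperature of $(U+ms,N)$ lies in $[b-s,b]$, and its vector $\eta$ differs from that of $(U,N)$ by at most $Cs$. Let $(\beta,r)$ and $(\beta',r')$ come from minimizers at $(U,N)$ and $(U+ms,N)$. By \eqref{eq:close}, each lies within $CMa_n/M_1$ of $(b,\eta)$, where $a_n$ is its own last radius. Note that $Ma_n\le M\bar a\le1$.

For large $M_1$ this has two consequences. First, both slopes are within $1/4$ of $(b,\eta)$. Concavity gives $\beta'\le\tilde b\le\beta$, so $|\tilde b-b|\le1/4$. Second, if $\gamma\cdot r\ne0$, then Lemma~\ref{lem:gap} gives $|\gamma\cdot\eta|\ge(c_0-C/M_1)Ma_n>s$, and the same holds for $r'$. Therefore
\begin{equation}\label{eq:flat}
\gamma\cdot r=\gamma\cdot r'=0\qquad\text{whenever }|\gamma\cdot\eta|\le s .
\end{equation}

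\emph{Step 3: the cost of a crossing.} Almost everywhere during a crossing,
\[
ms\,\frac{d\tilde b}{dt}=(\beta'-\beta)\dot U+(r'-r)\cdot\dot N .
\]
By \eqref{eq:J} and \eqref{eq:flat}, the chemical reactions contribute at most $C\sum_{\gamma\cdot\eta>s}J_\gamma\le C\D_{\rm CR}/s$ in absolute value. In an open system, the other terms of \eqref{eq:ode} are bounded, and $\D_{\rm ex}\ge c$ because $b\ge b^*+1$. In all cases, then, $ms^2|d\tilde b/dt|\le C\D$. Since $\tilde b$ changes by at least $1/2$ during the crossing, the integral of $\D$ over it is at least $c\,ms^2=c'm^{1+2\lambda}$. The bound on the number of crossings follows from Proposition~\ref{pro:diss}. \qed

\subsection{The proof of Theorem \ref{thm:necessary}}\label{app:necessary}

Along a freezing solution, $b\to\infty$ and $\Theta=N\cdot\theta(b)\to0$.

\emph{Part 1.} Suppose instead that $\Ngl\ge e^{-o(b)}$. Lemma~\ref{lem:laplace} then gives $\Theta\ge e^{-o(b)}$ and $m_B\ge e^{-o(B)}$. By Proposition~\ref{pro:crossing}, the interval $[B,B+1]$ is crossed at most $e^{o(B)}$ times.

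For a large integer $B$, let $V_B$ be given by Proposition~\ref{pro:concave} for the forms $\ell_\gamma$ and the coordinates, with $r_0=B$ and $s=B/K$. Suppose $|b-B|\le1$. By Lemma~\ref{lem:laplace}, the vector $z=(b,\eta+bE)$ is within $o(B)\le s$ of $(B,-\ln N)$, and $\ell_\gamma(z)=\gamma\cdot\eta$. The vector $(B,-\ln\nu)$ is within $s$ of it as well. So every term of \eqref{eq:key} is nonnegative, and $B\Theta+V_B(N)$ is nondecreasing. Since $N$ is bounded, property 2 shows that $\Theta$ falls by at most $e^{-B/(2K)}$ over any time interval on which $|b-B|\le1$.

Choose a large integer $B_0>b(0)$, and let $t_0$ be the last time at which $b=B_0$. Let $t_{k+1}$ be the first time after $t_k$ at which $|b-b(t_k)|=1$. The values $b(t_k)$ are integers, are at least $B_0$, and tend to infinity. If $b(t_k)=B$, then $[t_k,t_{k+1}]$ contains a crossing of $[B-1,B]$ or of $[B,B+1]$. So each value $B$ occurs at most $e^{o(B)}$ times. Therefore, for all $k$,
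\[
\Theta(t_k)\ge\Theta(t_0)-\sum_{B\ge B_0}e^{o(B)}e^{-B/(2K)}\ge e^{-o(B_0)}-e^{-B_0/(3K)} .
\]
The right side is positive for large $B_0$ and does not depend on $k$. This contradicts $\Theta\to0$.

\emph{Part 2.} If all species are gapless, then $\Ngl=|N|$ is bounded below by Proposition~\ref{pro:hot}, contrary to Part 1. Suppose that all are gapped. For $t$ close to $\tm$, we split each species into two positive parts,
\[
x_i=N_i(1-\theta_i/\Delta_i),\qquad x_{n+i}=N_i\theta_i/\Delta_i ,
\]
so that $N_i=x_i+x_{n+i}$ and $\Theta=\sum_i\Delta_ix_{n+i}$. Put $z_i=\eta_i+bE_i$ and $z_{n+i}=z_i+b\Delta_i$. Lemma~\ref{lem:laplace} gives $\|z+\ln x\|=o(b)$.

On $\R^{2n}$, let $g_i(r)=(r_{n+i}-r_i)/\Delta_i$, so that $g_i(z)=b$. Apply Proposition~\ref{pro:concave} in dimension $2n$, with parameter $r_0=0$, to the coordinates and the forms
\[
g_1,\qquad g_i-g_1,\qquad \ell_\gamma\big(g_1(r),r_1,\dots,r_n\big).
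\]
At $z$ these forms take the values $b$, $0$ and $\gamma\cdot\eta$. Suppose that $s$ and $b$ are large and $\|z+\ln x\|\le s$. Then the supergradient of property 1 has $g_1(r)=\dots=g_n(r)\ge0$, whence
\[
r\cdot\dot x=g_1(r)\dot\Theta+\sum_{i\le n}r_i\dot N_i\ge0 .
\]
The inequality follows from \eqref{eq:key} as in Part 1, since $\ln x_i-\ln\nu_i$ is bounded for $i\le n$.

Let $\epsilon=\Delta_1/(8K)$. Choose $t_1$ so late that the above applies and $\|z+\ln x\|\le\epsilon b$ for all $t\ge t_1$. Then choose a large $s\ge\|\ln x(t_1)\|$. As long as $\|\ln x\|\le2Ks$, we have $b\Delta_1=z_{n+1}-z_1\le4Ks+2\epsilon b$. This gives $b\le8Ks/\Delta_1$ and $\|z+\ln x\|\le s$. So $V(x)$ is nondecreasing, and property 3 improves the bound to $\|\ln x\|\le Ks$. By continuity, these bounds hold for all $t\ge t_1$. Hence $b$ is bounded, a contradiction.

\emph{Part 3.} Suppose that the system is open and all $k_j$ are bounded as $T\to0$. Condition~\ref{cond:bal} at the complex $y_j'$ gives $\kappa_j\le Ce^{y_j'\cdot\zeta(b)}$. By Lemma~\ref{lem:laplace},
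\[
k_j\le\exp\big(-b\,E\cdot(y_j'-y_j)+o(b)\big).
\]
So $v_j\to0$ for every reaction with $E\cdot(y_j'-y_j)>0$, and the other reactions do not decrease $\Theta$. Thus $\liminf\dot\Theta\ge hT^*+\sum_iq_i\theta_i^*>0$. This is incompatible with $0<\Theta\to0$. \qed

\subsection{The proof of Theorem \ref{thm:counter}}\label{app:counter}

Change time by $d\tau=Te^{-2/T}X_3^5\,dt$, and let a prime denote $d/d\tau$. The net forward rates of (R1)--(R3) become
\[
J_1=e^{-4b}P-e^{-b}X_3,\qquad J_2=e^bX_3^2-e^{-b}QX_3,\qquad J_3=\Lambda\Big(\frac{1-e^{-5b}}{b}X_1-A\Big).
\]
The reactions (R4) change neither $X$ nor $\Theta$. Hence
\begin{equation}\label{eq:bal}
X'=J_1-J_2-J_3,\qquad A'=J_3,\qquad \Theta'=-3J_1+2J_2 .
\end{equation}
Put $x_i=X_i/X$, $L=-\ln X$ and $v=AL/X$, and let $w$ be the coordinate of $x$ used in \eqref{eq:osc}. Let $X^o$ be the initial value of $X$. We show that the solution never leaves the region
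\begin{gather}
0.243\le|w|\le0.247,\qquad 0.001\le v\le3,\qquad b\ge1,\qquad be^{-4b}\le X\le e^{-b}/b,\label{eq:R1}\\
X\le2X^o,\qquad \max\{|P-1|,\,|Q-1|,\,|F-1|,\,W\}\le\epsilon .\label{eq:R2}
\end{gather}
We first fix a small $\epsilon\le1/2$, then $\Lambda$, and then let $X^o$ be sufficiently small. The initial state is any positive state with such an $X^o$ that satisfies \eqref{eq:R1} strictly and in which the maximum in \eqref{eq:R2} is below $\epsilon/2$. These states form a nonempty open set. Implied constants do not depend on $X^o$, and the one in $O(\epsilon)$ does not depend on $\Lambda$.

In the region, $1\le L/b\le4$, so $b$ is as large as we wish. Also $0.003\le x_1\le0.5$, $x_2\ge0.003$ and $x_3\ge0.15$. Moreover,
\begin{equation}\label{eq:sizes}
J_1,J_2,J_3=O(X/b),\qquad X'/X=O(1/b),\qquad \min\{J_1,J_2\}\ge-2e^{-b}X .
\end{equation}

\emph{Step 1: the oscillator.} The forward reactions of (R4) contribute $XFx_3^{-5}f(x)$ to $(X_1',X_2',X_3')$, and the backward ones contribute $O(WX)$. So
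\[
x'=x_3^{-5}f(x)+O(\epsilon)+O(1/b).
\]
On the annulus in \eqref{eq:R1}, the field $x_3^{-5}f$ points strictly inward at both boundary circles and has positive angular velocity. Both properties survive the perturbation. Thus $w$ does not leave the annulus, and it turns at a speed between two absolute positive constants. There are therefore absolute constants $\tau_0,\tau_1>0$ such that every interval of length $\tau_1$ contains a subinterval of length $\tau_0$ on which $x_1\le0.01$, and another on which $x_1\ge0.4$. Fix $\Lambda$ with $e^{-\Lambda\tau_0}\le0.001$.

\emph{Step 2: the species $A$.} By \eqref{eq:bal} and \eqref{eq:sizes},
\[
v'=\Lambda\big((1-e^{-5b})x_1L/b-v\big)+O(1/b).
\]
The first term in parentheses lies in $[0.002,2]$, so $v$ does not leave $[0.001,3]$. At the ends of the two subintervals of Step 1, we have $v\le0.05$ and $v\ge0.35$, respectively.

\emph{Step 3: the temperature.} We have $\Theta=A/b+(|N|-A)\cdot5/(e^{5b}-1)$, where $|N|$ is constant and $e^{-5b}\le e^{-b}X/b$. Differentiating and using \eqref{eq:bal} gives
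\begin{equation}\label{eq:bprime}
\Big(\sum_iN_i\sigma_i^2\Big)\,b'=3J_1-2J_2+O(X/b^2),\qquad 0<\sum_iN_i\sigma_i^2=O(X/b^3).
\end{equation}
Where $X=be^{-4b}$, we have $J_1=PX/b+O(e^{-b}X)$ and $J_2=O(e^{-b}X)$. So $b'\ge cb^2$, and $\ln X+4b-\ln b$ is strictly increasing there. Where $X=e^{-b}/b$, we have $J_2=x_3^2X/b+O(e^{-b}X)$ and $J_1=O(e^{-b}X)$. So $b'\le-cb^2$, and $\ln X+b+\ln b$ is strictly decreasing there. Hence none of the bounds \eqref{eq:R1} can fail while \eqref{eq:R2} holds.

\emph{Step 4: the loss in one cycle.} Consider an interval of length $\tau_1$ spent in the region. On it, $X/L^2$ changes by a factor $1+O(1/b)$, and we evaluate this quantity at the left end. The formula for $\Theta$ gives
\[
\Theta L^2/X=vL/b+O(be^{-b}).
\]
By Step 2, $vL/b$ is at most $0.2$ at one time and at least $0.35$ at another. So $\int|\Theta'|\,d\tau\ge X/(10L^2)$, and \eqref{eq:bal} gives $\int(|J_1|+|J_2|)\,d\tau\ge X/(30L^2)$. The negative parts of $J_1$ and $J_2$ are $O(e^{-L/4}X)$ by \eqref{eq:sizes}. Therefore
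\[
\int(J_1+J_2)\,d\tau\ge\frac{X}{40L^2}.
\]
Now let $Y=5(X+A)+2\Theta=(5+O(1/b))X$. By \eqref{eq:bal}, $Y'=-(J_1+J_2)$. So the values $Y_k=Y(k\tau_1)$ satisfy
\begin{equation}\label{eq:decay}
Y_{k+1}\le Y_k-c\,Y_k/\ln^2Y_k
\end{equation}
as long as the solution stays in the region.

\emph{Step 5: the fuel lasts.} Up to the first exit time, \eqref{eq:decay} and \eqref{eq:sizes} give $X\le\frac32X^o$ and
\[
\int X\,d\tau\le C\sum_kY_k\le CY_0+C\sum_k(Y_k-Y_{k+1})\ln^2Y_k\le CY_0+C\int_0^{Y_0}\ln^2u\,du .
\]
The right side tends to zero with $X^o$. Since $P'$, $Q'$, $F'$ and $W'$ are all $O(X)$, these four amounts move by less than $\epsilon/4$. So \eqref{eq:R2} cannot fail either.

On bounded $\tau$-intervals, $X$ is bounded below by \eqref{eq:sizes}, $b\le L$ is bounded, and $W'\ge-CW$. The solution thus stays in a compact set of positive states on each such interval, and it exists for all $\tau\ge0$. By \eqref{eq:decay}, $Y_k\to0$. Hence $X\to0$ and $T\le4/L\to0$. Since $dt\ge d\tau$, the solution exists for all $t\ge0$. Finally, $\ln\Ngl=\ln A=-L+O(\ln L)$ and $1\le L/b\le4$, which gives the stated limits. \qed

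\medskip
\emph{Proof of Remark~\ref{rem:finite}.} The common factor preserves detailed balancing. Use $d\tau=Te^{28/T}X_3^5\,dt$, so that $J_1,J_2,J_3$ are unchanged. In the region, $dt/d\tau=O(e^{-8b})=O(e^{-b}X)$. Heat exchange therefore adds only $O(e^{-b}X)$ to $\Theta'$, which is absorbed by the error terms in \eqref{eq:bprime} and in Step 4. The proof goes through, and now $\tm\le C\int_0^\infty X\,d\tau<\infty$. \qed

\begin{thebibliography}{99}

\bibitem{And} D.~F. Anderson, \emph{A proof of the global attractor conjecture in the single linkage class case}, SIAM J. Appl. Math., 71 (2011), pp.~1487--1508.

\bibitem{Aur} F. Aurenhammer, \emph{Power diagrams: properties, algorithms and applications}, SIAM J. Comput., 16 (1987), pp.~78--96.

\bibitem{Col} G.~E. Collins, \emph{Quantifier elimination for real closed fields by cylindrical algebraic decomposition}, Lecture Notes in Comput. Sci. 33, Springer, 1975, pp.~134--183.

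\bibitem{Cra} G. Craciun, \emph{Toric differential inclusions and a proof of the global attractor conjecture}, arXiv:1501.02860v3, 2026.

\bibitem{CNP} G. Craciun, F. Nazarov, and C. Pantea, \emph{Persistence and permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math., 73 (2013), pp.~305--329.

\bibitem{FSG} Z. Fang, A.~J. van der Schaft, and C. Gao, \emph{A graphic formulation of nonisothermal chemical reaction systems and the analysis of detailed balanced networks}, SIAM J. Appl. Dyn. Syst., 19 (2020); arXiv:1911.07338.

\bibitem{GMS} M. Gopalkrishnan, E. Miller, and A. Shiu, \emph{A geometric approach to the global attractor conjecture}, SIAM J. Appl. Dyn. Syst., 13 (2014), pp.~758--797.

\bibitem{Gor} A.~N. Gorban, \emph{General H-theorem and entropies that violate the second law}, Entropy, 16 (2014); arXiv:1212.6767.

\bibitem{HT} V. H\'ars and J. T\'oth, \emph{On the inverse problem of reaction kinetics}, in Qualitative Theory of Differential Equations, Colloq. Math. Soc. J\'anos Bolyai 30, North-Holland, 1981, pp.~363--379.

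\bibitem{Horn} F. Horn, \emph{The dynamics of open reaction systems}, SIAM--AMS Proc., 8 (1974), pp.~125--137.

\bibitem{HJ} F. Horn and R. Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal., 47 (1972), pp.~81--116.

\bibitem{Lv} H. Lv, C. Ni, M. Wang, and S. He, \emph{Global convergence of detailed balanced mass action systems}, arXiv:2610.30808, 2026.

\bibitem{OAI} OpenAI, \emph{Boundedness and persistence of weakly reversible mass-action systems}, preprint, September 25, 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, \emph{Uniform permanence in weakly reversible mass-action systems}, preprint, October 5, 2026, github.com/openai/math.

\bibitem{WMS} L. Wang, B. Maschke, and A.~J. van der Schaft, \emph{Port-Hamiltonian modeling of non-isothermal chemical reaction networks}, J. Math. Chem., 56 (2018), pp.~1707--1727.

\end{thebibliography}

\end{document}
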